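\documentclass[DIV=15]{scrartcl}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cl}{C\kern-0.12em\ell}
\newcommand{\rev}[1]{\widetilde{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\setkomafont{title}{\normalfont\bfseries}
\setkomafont{sectioning}{\normalfont\bfseries}

\title{Linear Factors of Spinor Polynomials: Optimal Co-Factors and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spinor polynomials parametrize rational motions of a real quadratic space, for instance conformal motions, and their linear factors are the elementary motions. For every non-degenerate signature in dimension at least three, we determine the least degree of a real co-factor that makes a reduced monic spinor polynomial a product of linear factors. Every real polynomial of this degree that is coprime to the norm is such a co-factor. The least degree is bounded in terms of the Witt index and the multiplicities of the roots of the norm alone; for a square-free norm, one quadratic co-factor always suffices. We also prove that deciding factorizability is NP-hard in every indefinite signature, including split quaternions and conformal geometric algebra. Hence the divisibility criterion known for motion polynomials has no efficiently testable analogue there, unless $\mathrm P=\mathrm{NP}$.
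\end{abstract}

\section{Introduction}

Monic quaternion polynomials are products of linear polynomials \cite{niven}. The same is true of generic motion polynomials over the dual quaternions \cite{hss}, where the linear factors can be built as joints of a linkage \cite{kempe}. A bounded motion polynomial that has no factorization acquires one after multiplication with a real \emph{co-factor}, which does not change the motion \cite{lss19}. Li, Schr\"ocker, Skopenkov, and Scharler \cite{source} found out when no co-factor is needed: a reduced bounded motion polynomial factors if and only if one explicit real polynomial divides another. They posed the problem of finding such conditions for \emph{spinor polynomials}, the counterpart of motion polynomials in other Clifford algebras.

Much less is known about those. In conformal geometric algebra $\Cl_{4,1}$, generic spinor polynomials factor \cite{kalkan}, and some real co-factor always exists \cite{lss23}. For split quaternions, there is an analysis of the quadratic case \cite{quadsplit} and an algorithm that finds a factorization if there is one \cite{algsplit}, but an a priori criterion is described as out of reach in \cite{lss23}. Decompositions of rational curves on classical groups according to their poles are studied in \cite{liye,lly}, and generators of rational loop groups in \cite{dfg,wgw}. To our knowledge, neither the least degree of a co-factor nor the complexity of the factorization problem was known for any indefinite signature. We settle both questions for all of them.

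Let $V=\R^{p,q}$ with $n=p+q\ge3$. We say that a polynomial \emph{splits} if it is a product of monic linear spinor polynomials. Let $C$ be a monic spinor polynomial of degree $d$ with norm $\nu(C)$, and assume that $C$ is \emph{reduced}, that is, has no non-constant real factor. Write a rational vector function as $x=x_++x_-$, where $x_+$ is a polynomial and $x_-(\infty)=0$. Put
\[
T_C:=\{x_-\mid x\in C\,V[t]\,C^{-1}\},\qquad
\omega(x_-,y_-):=\text{coefficient of $t^{-1}$ in $\ip{x_-}{y_+}$ at $\infty$}.
\]
We will see that $T_C$ is an $\R[t]$-module of real dimension $2d$ and that $\omega$ is a symplectic form on it. Both are obtained from $C$ by polynomial division and linear algebra. For a submodule $U$, let $\delta(U)$ be the dimension of the radical of $\omega|_U$.

\begin{defn}\label{def:beta}
Let $0=U_0\subset\dots\subset U_k=T_C$ be a composition series. Its $j$-th step has \emph{weight} $w_j:=\dim U_j/U_{j-1}\in\{1,2\}$ and \emph{cost} $\max\{\delta(U_{j-1}),\delta(U_j)\}+w_j-2$. The cost of the series is the largest cost of a step, and $\beta(C)$ is the least cost of a composition series. We set $\beta(1):=0$.
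\end{defn}

\begin{thm}\label{th:main}
Let $C$ be a reduced monic spinor polynomial and let $S\in\R[t]$ be monic. If $SC$ splits, then $\deg S\ge\beta(C)$. If $\deg S\ge\beta(C)$ and $S$ is coprime to $\nu(C)$, then $SC$ splits.

In particular, $C$ splits if and only if $\beta(C)=0$, and the least number of monic linear factors needed to generate the motion of $C$ is $\deg C+\beta(C)$.
\end{thm}

Real roots of the norm are allowed, and the roots of the co-factor can be prescribed almost arbitrarily. Moreover, the number of additional factors has a bound that does not involve the degree.

\begin{thm}\label{th:bounds}
Let $C\neq1$ be a reduced monic spinor polynomial, let $m$ be the largest multiplicity of a complex root of $\nu(C)$, and let $r=\min\{p,q\}$. Then
\[
\beta(C)\le\min\{\deg C,\ (2r+1)m\}.
\]
Furthermore, $\beta(C)=0$ if $r=0$; $\beta(C)\le2$ if $m=1$; and $\beta(C)\le2\lceil m/2\rceil$ if $r=1$.
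\end{thm}

The case $r=1$ is conformal kinematics in any dimension. Its bound is attained for $m=1$ and for all even $m$. Our last theorem shows that the minimization in Definition~\ref{def:beta} cannot be replaced by a test with a few greatest common divisors, as in \cite{source}, or by any other polynomial-time test, unless $\mathrm P=\mathrm{NP}$.

\begin{thm}\label{th:hard}
Fix $p,q\ge1$ with $p+q\ge3$. It is NP-hard to decide whether a reduced monic spinor polynomial, given by the list of its rational coefficients, splits. This remains true if the norm has no real roots. In particular, it holds for split quaternion polynomials, that is, for real $2\times2$ matrix polynomials, and for conformal geometric algebra.
\end{thm}

Some ideas come from system theory. The module $T_C$ is the state space of the motion. The special case ``$C$ splits if and only if $\beta(C)=0$'' is an orthogonal version of the correspondence of Alpay and Gohberg \cite{ag} between minimal $J$-unitary factorizations and non-degenerate invariant subspaces. For complex rational matrix functions without symmetry, the least number of factors of degree one was bounded by Zuidwijk \cite{zuidwijk} and was related, for a special class, to a scheduling problem in \cite{bkz}.

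Section~\ref{sec:prelim} translates spinor polynomials into lattices. In Section~\ref{sec:conditions}, factorizations become walks through neighboring lattices. The necessity in Theorem~\ref{th:main} is Proposition~\ref{prop:necessary}, and the sufficiency is Proposition~\ref{prop:sufficient}. Theorem~\ref{th:bounds} is proved in Section~\ref{sec:bounds} and Theorem~\ref{th:hard} in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

Let $\Cl^+$ be the even part of the Clifford algebra of $V$, with $v^2=\ip vv$ for $v\in V$, and denote reversion by a tilde. The indeterminate $t$ is central. Put $K:=\R(t)$ and $V_K:=V\otimes K$.

\begin{defn}
A polynomial $C\in\Cl^+[t]$ is a \emph{spinor polynomial} if $\nu(C):=C\rev C\in\R[t]\setminus\{0\}$ and $CV\rev C\subset V[t]$. Its \emph{motion} is $g_C\in\mathrm{SO}(V_K)$, $g_C(x):=CxC^{-1}$.
\end{defn}

For $n\le5$ the second condition follows from the first, so we agree with \cite{lss23}. By the standard theory of the Clifford group, each $g\in\mathrm{SO}(V_K)$ is the motion of a spinor polynomial $C$, which is unique up to a factor in $K$. If $C$ is monic, then $g_C(\infty)=\mathrm{id}$. Conversely, if $g(\infty)=\mathrm{id}$, then $Cv=g(v)C$ shows that the leading coefficient of $C$ commutes with $V$ and thus is real. Hence such a $g$ is the motion of exactly one reduced monic spinor polynomial.

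The degree of $x\in V_K$ is the largest degree of a coordinate. We have $V_K=L_0\oplus V_-$ with $L_0:=V[t]$ and $V_-:=\{x\mid\deg x<0\}$. Every finitely generated $\R[t]$-submodule of $V_K$ has a \emph{minimal basis} $b_1,\dots,b_k$, meaning that the leading coefficients are linearly independent \cite{forney}. For such a basis,
\[
\deg\textstyle\sum_i f_ib_i=\max_i(\deg f_i+\deg b_i),\qquad \deg(b_1\wedge\dots\wedge b_k)=\sum_i\deg b_i .
\]
Looking at leading coefficients, we see that totally isotropic subspaces of $V_K$ have dimension at most $r=\min\{p,q\}$.

A \emph{lattice} is a finitely generated $\R[t]$-submodule $\Lambda$ that spans $V_K$. Its dual is $\Lambda^\#:=\{x\mid\ip x\Lambda\subset\R[t]\}$, and it is \emph{unimodular} if $\Lambda=\Lambda^\#$. Let $[x,y]$ be the coefficient of $t^{-1}$ in the expansion of $\ip xy$ at infinity. Then $\Lambda^\#$ is the orthogonal complement of $\Lambda$ with respect to $[\,,]$, and $[V_-,V_-]=0$.

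For a unimodular lattice $M$ with minimal basis $b_1,\dots,b_n$, the Gram determinant is constant, so $\sum\deg b_i=0$. We define
\[
\delta(M):=\dim_\R(M\cap V_-)=\textstyle\sum_i\max\{-\deg b_i,0\},\qquad T(M):=\{x_-\mid x\in M\}\cong (M+L_0)/L_0 .
\]
The space $M\cap V_-$ is totally isotropic for $\ip{\,}{}$, because a polynomial of negative degree is zero. For $x,y\in M$ we have $0=[x,y]=[x_-,y_+]+[x_+,y_-]$. Therefore $\omega(x_-,y_-):=[x_-,y_+]$ is a well-defined alternating form on $T(M)$. The vector $x_-$ lies in its radical if and only if $[x_+,M]=0$, that is, $x_-\in M$. Thus \emph{$\delta(M)$ is the dimension of the radical of $\omega$ on $T(M)$}. We will often use that, for any alternating form and subspaces $U\subset U'$,
\begin{equation}\label{eq:lip}
\delta(U)\equiv\dim U\pmod 2,\qquad|\delta(U')-\delta(U)|\le\dim U'/U .
\end{equation}

For a monic spinor polynomial $C$ put $L_C:=g_CL_0$, so that $T_C=T(L_C)$. Since $g_C$ preserves degrees, $\delta(g_CM)=\delta(M)$ for all $M$. In particular, $\delta(L_C)=0$.

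\begin{lem}\label{lem:dictionary}
Every unimodular lattice $M$ with $\delta(M)=0$ equals $L_C$ for a unique reduced monic spinor polynomial $C$. The characteristic polynomial of $t$ on $T_C$ is $\nu(C)$.
\end{lem}

\begin{proof}
All vectors of a minimal basis of $M$ have degree $0$. Hence each $v\in V$ is the value at infinity of a unique $g(v)\in M$ of degree at most $0$. The polynomial $\ip{g(v)}{g(v')}$ has degree at most $0$, so it equals $\ip v{v'}$. Thus $g$ extends to the unique isometry of $V_K$ with $gL_0=M$ and $g(\infty)=\mathrm{id}$. This proves the first claim.

Fix $z\in\C$ and put $\tau=t-z$ and $\mathcal O=\C[[\tau]]$. By the Cartan decomposition \cite{tits}, $g_C=k_1ak_2$ with $k_1,k_2\in\mathrm O(V\otimes\mathcal O)$ and $a$ of the following form. There are mutually orthogonal pairs of isotropic vectors $e_i,f_i\in V\otimes\C$ with $e_if_i+f_ie_i=1$ and integers $\lambda_i\ge0$ such that $ae_i=\tau^{-\lambda_i}e_i$, $af_i=\tau^{\lambda_i}f_i$, and $a$ is the identity on the orthogonal complement of the pairs. So $z$ is an eigenvalue of multiplicity $\sum\lambda_i$ on $T_C$.

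The map $a$ is induced by $G=\prod_i(e_if_i+\tau^{\lambda_i}f_ie_i)$, which is non-zero modulo $\tau$ and has norm $\tau^{\sum\lambda_i}$. Each $k_j$ is a product of reflections in vectors of unit norm \cite{klingenberg}, and the product $u_j$ of these vectors is a unit of the Clifford algebra over $\mathcal O$. Hence $C=\phi\,u_1Gu_2$ with a scalar $\phi\in\C((\tau))$. Since $C$ is reduced, $C(z)\ne0$, so $\phi$ is a unit of $\mathcal O$. Therefore $\nu(C)$ vanishes at $z$ to order $\sum\lambda_i$.
\end{proof}

Let $\pi\in\R[t]$ be monic and irreducible. Unimodular lattices $M$, $M'$ are \emph{$\pi$-neighbors} if $M/(M\cap M')\cong\R[t]/(\pi)$. By duality, this relation is symmetric. We recall Kneser's construction \cite{kneser}. Lift a non-zero isotropic vector of $M/\pi M$ to $y\in M$ with $\pi^2\mid\ip yy$, and put
\begin{equation}\label{eq:kneser}
\Lambda:=\{x\in M\mid \pi\text{ divides }\ip xy\},\qquad M':=\Lambda+\R[t]\,y/\pi .
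\end{equation}
Then $M'$ is a $\pi$-neighbor of $M$ with $M\cap M'=\Lambda$. Only the localization at $\pi$ is changed, and the change depends only on this localization and on the chosen isotropic vector.

\begin{lem}\label{lem:neighbors}
\begin{enumerate}
\item[(a)] If $M$ and $M'$ are $\pi$-neighbors, then one of $T(M)$, $T(M')$ is a submodule of the other, with quotient $\R[t]/(\pi)$ and with the restricted form $\omega$.
\item[(b)] Let $L$ be unimodular. For each submodule $U\subset T(L)$ there is a unimodular lattice $M_U$ with $T(M_U)=U$ and $\delta(M_U)=\delta(U)$, such that $M_0=L_0$ and $M_{T(L)}=L$. The localization of $M_U$ at $\pi$ depends only on the $\pi$-primary part of $U$. If $U\subset U'$ and $U'/U\cong\R[t]/(\pi)$, then $M_U$ and $M_{U'}$ are $\pi$-neighbors.
\end{enumerate}
\end{lem}

\begin{proof}
For a lattice $\Lambda\subset\Lambda^\#$ put $\Lambda^\circ:=\Lambda+(L_0\cap\Lambda^\#)$. Its dual is $\Lambda^\#\cap(L_0+\Lambda)$, which equals $\Lambda^\circ$ by the modular law. So $\Lambda^\circ$ is unimodular, and $T(\Lambda^\circ)=\{x_-\mid x\in\Lambda\}$.

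(a) Let $\Lambda=M\cap M'$. Then $\Lambda^\#/\Lambda$ is a hyperbolic plane over $\R[t]/(\pi)$, and its two isotropic lines are $M/\Lambda$ and $M'/\Lambda$. So, without loss of generality, $\Lambda^\circ=M$. Then $T(M)\subset T(M')$, and the forms agree on $T(M)$ because both can be computed on $\Lambda$. Moreover, $M'\cap L_0\subset M'\cap\Lambda^\circ=\Lambda$, whence $T(M')/T(M)\cong M'/\Lambda$.

(b) Put $X:=\{x\in L\mid x_-\in U\}$ and $M_U:=X^\circ$. The form on $T(M_U)=U$ can be computed on $X\subset L$, and the construction commutes with localization. For $U\subset U'$ as in the claim, the lattice $X+(L_0\cap X'^\#)$ lies in both $M_U$ and $M_{U'}$. The quotient of $M_{U'}$ by it is a quotient of $X'/X\cong\R[t]/(\pi)$. Since $M_U$ and $M_{U'}$ are distinct and unimodular, they are neighbors.
\end{proof}

\section{Conditions for Factorizability}\label{sec:conditions}

\subsection{Factorizations as Walks}

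A \emph{walk} is a sequence of unimodular lattices in which consecutive members are neighbors. A step between $\pi$-neighbors $M$, $M'$ has \emph{label} $\pi$, \emph{weight} $w=\deg\pi$, and \emph{cost} $\max\{\delta(M),\delta(M')\}+w-2$. By Lemma~\ref{lem:neighbors}(a) and \eqref{eq:lip}, the step changes the parity of $\delta$ if and only if $w=1$. So costs are non-negative. We call a walk \emph{free} if all its steps have cost $0$. By Lemma~\ref{lem:neighbors}(b), a composition series of $T_C$ gives a walk from $L_0$ to $L_C$ with the same costs.

\begin{lem}\label{lem:walks}
Let $C$ be a reduced monic spinor polynomial and let $S\in\R[t]$ be monic.
\begin{enumerate}
\item[(a)] If $SC$ splits, there is a free walk from $L_0$ to $L_C$ of total weight at most $2\deg(SC)$.
\item[(b)] If there is a free walk from $L_0$ to $L_C$ whose labels have product $S^2\nu(C)$, then $SC$ splits.
\end{enumerate}
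\end{lem}

\begin{proof}
(a) Let $P_1,\dots,P_k$ be the non-real linear factors, in their order. Each is reduced, so $\dim T_{P_j}=2$ by Lemma~\ref{lem:dictionary}. A composition series of $T_{P_j}$ gives a walk of weight $2$ from $L_0$ to $L_{P_j}$. The values of $\delta$ on it are $0,0$ or $0,1,0$, so it is free. Apply $g_{P_1\cdots P_{j-1}}$ to this walk and concatenate over $j$.

(b) Cut the walk at all lattices with $\delta=0$. Each piece consists of one step of weight $2$ or of two steps of weight $1$. Suppose that a piece starts at $L_F$, where $F$ splits. Applying $g_F^{-1}$, we get a walk of weight $2$ from $L_0$ to some $L_P$ with $P$ reduced and monic. By Lemmas~\ref{lem:dictionary} and~\ref{lem:neighbors}(a), there are two cases. Either $P$ is linear and $\nu(P)$ is the product of the labels, or $P=1$ and both labels are the same polynomial $t-a$. In the second case, replace $P$ by $t-a$. In both cases the piece ends at $L_{FP}$.

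By induction we obtain a polynomial $F$ that splits, with $L_F=L_C$ and $\nu(F)=S^2\nu(C)$. By Lemma~\ref{lem:dictionary}, $F$ is a real multiple of $C$. Comparing norms gives $F=SC$.
\end{proof}

\subsection{The Lower Bound on the Degree of a Co-Factor}

\begin{prop}\label{prop:necessary}
If $C$ is a reduced monic spinor polynomial, $S\in\R[t]$ is monic, and $SC$ splits, then $\beta(C)\le\deg S$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:walks}(a), it suffices to prove the following. If a free walk from $L_0$ to $M$ has total weight $\dim T(M)+2s$, then $T(M)$ has a composition series of cost at most $s$.

We use induction on the number of steps, the empty walk being trivial. Let the last step lead from $M'$ to $M$ and have weight $w$. If $T(M')\subset T(M)$, the shortened walk has the same value of $s$. We append the last step, which has cost $0$, to the series of $T(M')$.

Otherwise $T(M)\subset T(M')$ has codimension $w$, and $T(M')$ has a series $(U_j)$ of cost at most $s-w$. After deleting repetitions, the modules $U_j\cap T(M)$ form a composition series of $T(M)$. Each remaining step keeps its weight, and $\delta(U_j\cap T(M))\le\delta(U_j)+w$ by \eqref{eq:lip}. So the cost is at most $s$.
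\end{proof}

\subsection{Factorizations with a Prescribed Co-Factor}

The idea is that one generic step at a new root lowers $\delta$ along a whole walk at once.

\begin{lem}\label{lem:generic}
Let $\pi$ be irreducible of degree $w$, and let $V$ be indefinite if $w=1$. Consider finitely many unimodular lattices with the same localization at $\pi$. There is an isotropic vector in their common reduction modulo $\pi$ such that, for each of these lattices $M$, the neighbor \eqref{eq:kneser} satisfies
\[
\delta(M')\le\max\{\delta(M)-w,\,1\}.
\]
\end{lem}

\begin{proof}
For $w=1$, the space $M/\pi M$ has the signature of $V$, by continuity of the Gram matrix. Since $n\ge3$, its real isotropic vectors are Zariski dense in an irreducible quadric. For $w=2$ we have $M/\pi M\cong\C^n$, and the non-zero isotropic vectors form a connected complex manifold. In both cases the isotropic vectors span the space, and finitely many real polynomial functions that are not identically zero on the isotropic cone have a common non-zero point there. So it suffices to find, for each single $M$, such a function whose non-vanishing at $y$ implies the claim.

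Put $W=M\cap V_-$ and $W'=M'\cap V_-$. The form $[\,,]$ induces a perfect pairing of the $w$-dimensional spaces $M/\Lambda$ and $M'/\Lambda$, under which the images of $W$ and $W'$ are orthogonal. If the image of $W$ has dimension $k$, it follows that
\[
\delta(M')\le(\delta(M)-k)+(w-k).
\]
Except when $\delta(M)=0$ and $w=2$, this proves the claim as soon as $k=\min\{w,\delta(M)\}$.

The map $W\to M/\Lambda$ is $x\mapsto\ip xy\bmod\pi$. To get $k\ge1$, we require $\ip by\ne0$ modulo $\pi$, where $b$ is a vector of negative degree in a minimal basis. If $w=2$ and $\delta(M)\ge2$, then $W$ contains vectors $x_1,x_2$ that are $\R$-linearly independent modulo $\pi M$: take two basis vectors, or $b$ and $tb$. We get $k=2$ if $\operatorname{Im}\bigl(\ip{x_1}y\overline{\ip{x_2}y}\bigr)\neq0$, where the products are read in $\R[t]/(\pi)\cong\C$. If this function vanished identically, the meromorphic function $\ip{x_1}y/\ip{x_2}y$ would be real, hence a real constant. This contradicts the independence.

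Finally let $\delta(M)=0$ and $\pi=(t-z)(t-\bar z)$. By Lemma~\ref{lem:dictionary} we may assume $M=L_0$. With $v=y(z)$, each element of $W'$ has the form $x=cv/(t-z)+\bar c\bar v/(t-\bar z)$. Then $0=\ip xx=2|c|^2\ip v{\bar v}/\pi$. So $W'=0$ if $\ip v{\bar v}\ne0$. There are isotropic $v$ with this property, because $V$ contains a definite plane.
\end{proof}

\begin{prop}\label{prop:sufficient}
Let $C$ be a reduced monic spinor polynomial and let $S\in\R[t]$ be monic and coprime to $\nu(C)$. If $\deg S\ge\beta(C)$, then $SC$ splits.
\end{prop}

\begin{proof}
Real linear polynomials are spinor polynomials, so we may discard linear factors of $S$ as long as $\deg S\ge\beta(C)$ remains true. If $V$ is definite, then $\delta$ vanishes on all lattices, there are no steps of weight $1$, and $\beta(C)=0$. In this case we discard all linear factors. If $\nu(C)$ has no real root, then $\beta(C)$ is even, and we may assume that $\deg S$ is even. Put $s=\deg S$.

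We claim that $T_C$ has a composition series of cost at most $s$ in which every step of weight $2$ joins modules of dimension congruent to $s$ modulo $2$. This is clear if $\nu(C)$ has no real root. Otherwise, take a series of cost at most $s$ and a maximal run of steps of weight $2$ with the wrong parity. By \eqref{eq:lip}, $\delta\le s-1$ on this run. The run is adjacent to a step of weight $1$. Every submodule is the direct sum of its parts with real and with non-real eigenvalues, so we can move this step to the other end of the run. This changes each module of the run by one dimension. The run now has the right parity and $\delta\le s$ on it, so the cost remains at most $s$. Repeating this proves the claim.

Let $M_0,\dots,M_k$ be the corresponding walk from $L_0$ to $L_C$. Its labels have product $\nu(C)$, and $\delta(M_j)\le s+1$ for all $j$. All $M_j$ have the same localization at each factor of $S$. Write $S=\pi_1\cdots\pi_l$ with irreducible factors, the quadratic ones first. Apply Lemma~\ref{lem:generic} successively with $\pi_1,\dots,\pi_l$ to the whole family. We get lattices $M_j=M_j^{0},M_j^{1},\dots,M_j^{l}$. With $s_i=\deg(\pi_1\cdots\pi_i)$, they satisfy
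\[
\delta(M_j^{i})\le\max\{\delta(M_j)-s_i,1\},\qquad\delta(M_j^{i})\equiv\delta(M_j)+s_i\pmod2 .
\]
Since the same local change is made for all $j$, the sequence $M_0^l,\dots,M_k^l$ is a walk with the original labels. Now consider the walk
\[
L_0=M_0^0,\,M_0^1,\dots,M_0^l,\ M_1^l,\dots,M_k^l,\ M_k^{l-1},\dots,M_k^0=L_C .
\]
It has $\delta\le1$ throughout, and $\delta$ is even at both ends of every step of weight $2$. So it is free. Its labels have product $S^2\nu(C)$, and Lemma~\ref{lem:walks}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Combine Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}. For the last claim, note that the monic spinor polynomials with motion $g_C$ are exactly the multiples $SC$.
\end{proof}

\begin{cor}\label{cor:ambient}
Let $V$ be a non-degenerate subspace of a non-degenerate space $V'$. A reduced monic spinor polynomial of $V$ has the same $\beta$ in $V$ and in $V'$. In particular, it splits in one Clifford algebra if and only if it splits in the other.
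\end{cor}

\begin{proof}
The motion is the identity on $V^\perp$, so $T_C$ and $\omega$ do not change.
\end{proof}

\subsection{Examples}\label{sec:examples}

Let $V$ be indefinite. Choose isotropic vectors $e,f$ with $ef+fe=1$ and a vector $u$ orthogonal to both with $u^2=\pm1$. The even subalgebra generated by these three vectors is the algebra of split quaternions, or of real $2\times2$ matrices.

\begin{example}
Let $N_1\ne N_2$ be monic irreducible quadratics and $C=N_1ef+N_2fe$. Its motion is the scaling $e\mapsto(N_1/N_2)e$, $f\mapsto(N_2/N_1)f$. The module $T_C$ has exactly two non-trivial proper submodules. They lie in $Ke$ and in $Kf$, and $\omega$ vanishes on both. So $m=1$ and $\beta(C)=2$. In matrix form, a shortest factorization is
\[
t^2\begin{pmatrix}t^2+1&0\\0&t^2+4\end{pmatrix}=
\begin{pmatrix}t&-1\\0&t\end{pmatrix}\begin{pmatrix}t&1\\-1&t\end{pmatrix}
\begin{pmatrix}t&-4\\1&t\end{pmatrix}\begin{pmatrix}t&4\\0&t\end{pmatrix}.
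\]
This motion is not even a product $g_1g_2$ of two motions with one pair of poles each, since $g_1L_0$ would be a lattice $M_U$ with $\delta=2$. So the decomposition theorem stated in the arXiv version of \cite{liye} needs an additional hypothesis for indefinite forms. We do not use that theorem.
\end{example}

\begin{example}
Let $c\in\R[t]$ be monic and non-constant. The translation $C=c+ue$ has norm $c^2$ and acts by
\[
e\mapsto e,\qquad u\mapsto u-2u^2e/c,\qquad f\mapsto f+u/c-u^2e/c^2 .
\]
So $T_C$ is cyclic, and $\omega$ vanishes on its submodule $cT_C\subset Ke$. If $c=(t^2+1)^k$, the only composition series passes through $cT_C$. Hence $\beta(C)=2k=m=\deg C$.

If instead $c$ is a product of $k$ distinct irreducible quadratics, then $m=2$. By Theorem~\ref{th:bounds}, in conformal geometric algebra one quadratic co-factor suffices for every $k$. Over the dual quaternions, the co-factor given in \cite{source} for this translation is $c$ itself.
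\end{example}

\section{Bounds That Do Not Depend on the Degree}\label{sec:bounds}

For a subspace $F\subset V_K$ and a unimodular lattice $M$, put $h_F(M):=-\deg(b_1\wedge\dots\wedge b_k)$, where $b_1,\dots,b_k$ is a basis of $M\cap F$. This is the degree of the subbundle with generic fiber $F$ in the vector bundle on $\mathbb P^1$ defined by $M$. We need four properties.

\begin{enumerate}
\item[(H1)] $\delta(M)=\max_Fh_F(M)$. Indeed, a minimal basis of $M\cap F$ shows $h_F(M)\le\delta(M)$. Equality holds if $F$ is spanned by the vectors of negative degree in a minimal basis of $M$.
\item[(H2)] A step with label $\pi$ changes $h_F$ by $0$ or $\pm\deg\pi$, and the change depends only on the two localizations at $\pi$. Indeed, it is the difference of the codimensions of $M\cap M'\cap F$ in $M'\cap F$ and in $M\cap F$.
\item[(H3)] $h_{F^\perp}=h_F$ and $h_0=h_{V_K}=0$. Indeed, the Hodge star preserves degrees and maps $\bigwedge^kM$ onto $\bigwedge^{n-k}M$ and $\bigwedge^kF$ onto $\bigwedge^{n-k}F^\perp$.
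\item[(H4)] $h_F+h_{F'}\le h_{F\cap F'}+h_{F+F'}$. This is the usual inequality of Harder--Narasimhan theory \cite{hn}: the sum of two subbundles is a subsheaf of full rank of the subbundle with generic fiber $F+F'$.
\end{enumerate}

Throughout this section, $C$, $m$, and $r$ are as in Theorem~\ref{th:bounds}, and $T_C=T_1\oplus\dots\oplus T_l$ is the primary decomposition. Each $T_i$ has length at most $m$ and dimension at most $2m$. Note that the cost of a series is at most the largest value of $\delta$ on it.

\subsection{Square-Free Norms and Conformal Motions}

\begin{prop}\label{prop:squarefree}
If $m=1$, then $\beta(C)\le2$.
\end{prop}

\begin{proof}
All $T_i$ are simple. We add them one at a time, keeping $\delta\le2$. Let $U$ be the sum so far. If $\delta(U)=0$, add any remaining $T_i$. Otherwise take $x\ne0$ in the radical of $U$. Since $\omega$ is non-degenerate on $T_C$, there is an $i$ with $\omega(x,T_i)\neq0$. Adding $T_i$ raises the rank of $\omega$ by at least $2$ and the dimension by at most $2$. So $\delta$ does not increase.
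\end{proof}

\begin{prop}\label{prop:conformal}
If $r=1$, then $\beta(C)\le2\lceil m/2\rceil$.
\end{prop}

\begin{proof}
For every isotropic line $\Gamma\subset V_K$ and every unimodular $M$ we have
\begin{equation}\label{eq:horo}
h_\Gamma(M)\le\delta(M)\le|h_\Gamma(M)| .
\end{equation}
To see the second inequality, let $\delta(M)>0$. Since $r=1$, a minimal basis has exactly one vector $b$ of negative degree. It is isotropic and has degree $-\delta(M)$. Let $\gamma$ generate $M\cap\Gamma$. If $b\in\Gamma$, then $\delta(M)=h_\Gamma(M)$. Otherwise $\ip b\gamma$ is a non-zero polynomial of degree at most $-\delta(M)-h_\Gamma(M)$.

Suppose that we have reached $U\ne T_C$ with $\delta(U)\le2$. We continue the series to a larger module with $\delta\le2$. If $\delta(U)=0$, any step will do. Otherwise $h:=\delta(U)\in\{1,2\}$ equals $h_\Gamma(M_U)$ for an isotropic line $\Gamma$. We have $h_\Gamma(L_C)\le0$. By (H2), the difference $h_\Gamma(L_C)-h_\Gamma(M_U)$ is the sum of the differences $h_\Gamma(M_{U+T_i})-h_\Gamma(M_U)$, so one of the latter is negative.

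For this $i$, follow a composition series from $U$ to $U+T_i$ and stop as soon as $h_\Gamma<h$. We make at most $m$ steps, all of the same weight $w$. At the stop, $h_\Gamma=h-w\in\{-1,0,1\}$, so $\delta\le1$ by \eqref{eq:horo}. One step earlier, $h_\Gamma=h$. Up to that moment we have $h_\Gamma\ge h$, and therefore
\[
\delta=h_\Gamma\le h+w\lfloor(m-1)/2\rfloor\le2\lceil m/2\rceil .\qedhere
\]
\end{proof}

\subsection{Arbitrary Signature}

We adapt the proof of the Steinitz lemma by Grinberg and Sevast'yanov \cite{gs}. For $I\subset\{1,\dots,l\}$, let $M_I$ be the lattice of the submodule $\bigoplus_{i\in I}T_i$. By (H2),
\[
h_F(M_I)=h_F(L_0)+\textstyle\sum_{i\in I}a_i(F)
\]
with integers $|a_i(F)|\le2m$. Extend this to the affine function $h_F(\theta):=h_F(L_0)+\sum a_i(F)\theta_i$ on $[0,1]^l$, and put
\[
\mathcal P:=\{\theta\in[0,1]^l\mid h_F(\theta)\le0\text{ for all }F\}.
\]
Only finitely many distinct functions $h_F$ reach the value $0$ on the cube. So $\mathcal P$ is a polytope, and it contains $(0,\dots,0)$ and $(1,\dots,1)$ by (H1).

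\begin{lem}\label{lem:tight}
Let $\theta\in\mathcal P$ and let $\Phi$ be the smallest face of the cube containing $\theta$. The restrictions $h_F|_\Phi$ with $h_F(\theta)=0$ span a vector space of dimension at most $r$.
\end{lem}

\begin{proof}
Call $F$ \emph{tight} if $h_F(\theta)=0$. The point $\theta$ is a convex combination of all vertices of $\Phi$ with positive coefficients. If $F$ and $F'$ are tight, (H4) thus shows that $F\cap F'$ and $F+F'$ are tight and that
\[
h_F+h_{F'}=h_{F\cap F'}+h_{F+F'}\quad\text{on }\Phi .
\]
So the tight subspaces form a modular lattice, in the order-theoretic sense, and $h_F|_\Phi$ has equal increments on perspective intervals. By the Jordan--H\"older theorem, the span in question is generated by the members of any one maximal chain.

Take a maximal chain $0=F_0\subset\dots\subset F_k$ of totally isotropic tight subspaces; then $k\le r$. By (H3), it extends to a maximal chain of tight subspaces by adding the $F_i^\perp$ and some $F$ with $F_k\subset F\subset F_k^\perp$. For such an $F$, the subspace $F\cap F^\perp$ is tight, is totally isotropic, and contains $F_k$. Hence $F\cap F^\perp=F_k$ and $F+F^\perp=F_k^\perp$, which gives $2h_F=2h_{F_k}$ on $\Phi$. So $h_{F_1},\dots,h_{F_k}$ generate the span.
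\end{proof}

\begin{prop}\label{prop:steinitz}
We have $\beta(C)\le(2r+1)m$.
\end{prop}

\begin{proof}
For $k=l,l-1,\dots,r$ we construct nested sets $I_k$ with $|I_k|=k$ and points $\theta^k\in\mathcal P$ that are supported in $I_k$ and have coordinate sum $k-r$. If $l\ge r$, start with a multiple of $(1,\dots,1)$.

Let $k>r$. The points of $\mathcal P$ with support in $I_k$ and coordinate sum $k-1-r$ form a polytope. It contains a multiple of $\theta^k$, so it has a vertex $\theta^{k-1}$. By Lemma~\ref{lem:tight}, at most $r+1$ coordinates of this vertex lie strictly between $0$ and $1$; otherwise we could move it in two opposite directions. If no coordinate in $I_k$ vanished, the sum would exceed $k-r-1$. We remove an index with vanishing coordinate from $I_k$ to obtain $I_{k-1}$.

For every $F$ we now have
\[
h_F(M_{I_k})\le h_F(\theta^k)+2m\textstyle\sum_{i\in I_k}(1-\theta^k_i)\le2mr .
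\]
So $\delta(M_{I_k})\le2mr$ by (H1). For $k<r$ choose the nested sets arbitrarily; the same bound holds by counting dimensions. Refine the resulting chain to a composition series. Each member differs from a member of the chain by at most $m$ dimensions, and \eqref{eq:lip} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounds}]
By \eqref{eq:lip}, $\delta(U)\le\min\{\dim U,2d-\dim U\}\le d$ for $d=\deg C$. For $r=0$, the function $\delta$ vanishes identically. The other claims are Propositions~\ref{prop:squarefree}--\ref{prop:steinitz}.
\end{proof}

\section{The Complexity of Factorization}\label{sec:hard}

Every indefinite $V$ contains $\R^{2,1}$ or $\R^{1,2}$. In both cases the even Clifford algebra is the algebra of real $2\times2$ matrices, by an isomorphism defined over $\mathbb Q$. Reversion is the adjugate and the norm is the determinant. By Corollary~\ref{cor:ambient}, it suffices to prove Theorem~\ref{th:hard} for $2\times2$ matrix polynomials.

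\subsection{Split Quaternion Polynomials and Monotone Paths}

Let $C$ be a reduced monic $2\times2$ matrix polynomial with $\det C=\prod N_i^{m_i}$, where the $N_i$ are distinct irreducible quadratics. A \emph{state} is an integer vector $X$ with $0\le X_i\le m_i$. Write $N^X=\prod N_i^{X_i}$, and let $|\cdot|$ be the $\ell^1$-norm. A \emph{monotone path} leads from $0$ to $(m_i)$ and raises one coordinate by $1$ in each step.

The Smith form of $C$ is $\operatorname{diag}(1,\det C)$. Hence the modules between $C\,\R[t]^2$ and $\R[t]^2$ are exactly
\[
\Lambda_X:=\{v\in\R[t]^2\mid N^X\text{ divides }\rev Cv\},
\]
and a basis of $\Lambda_X$ has determinant $N^X$, up to a constant. Put
\[
\eta(X):=|X|-\min\{\deg v\mid0\ne v\in\Lambda_X\}.
\]
A minimal basis of $\Lambda_X$ has degrees $|X|\pm\eta(X)$. So $\eta(X)\ge0$, with equality if and only if $\Lambda_X$ is generated by the columns of a monic matrix polynomial. Consequently, \emph{$C$ splits if and only if $\eta$ vanishes along some monotone path.}

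Raising $X_i$ by $1$ raises the least degree by $0$, $1$, or $2$, so $\eta$ changes by at most $1$. If $v\neq0$ generates $\Lambda_X\cap Kv$, then
\begin{equation}\label{eq:horo2}
|X|-\deg v\le\eta(X)\le\bigl||X|-\deg v\bigr| .
\end{equation}
Indeed, a vector $v'$ of least degree is either a constant multiple of $v$, or $\det(v,v')$ is a non-zero multiple of $N^X$.

\subsection{Encoding a Graph}

Consider a graph with vertices $1,\dots,k$, where $k\ge4$ is even, and edges $E_1,\dots,E_s$, where $s\ge1$. It is NP-hard to decide whether some set of exactly $k/2$ vertices meets every edge. This follows from the hardness of vertex cover \cite{karp} by adding isolated vertices or disjoint triangles. We call such a set a \emph{half cover}.

Let $\one=(1,\dots,1)$, let $\chi_j$ be the indicator vector of $E_j$, and put $b:=ks$. Define distinct points $c_0\le c_1\le\dots\le c_{s+2}$ of the box $B:=\{0,\dots,2s\}^k$ by
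\[
c_0=0,\qquad c_j=(j-1)\one+\chi_j\quad(1\le j\le s),\qquad c_{s+1}=s\one,\qquad c_{s+2}=2s\one .
\]

\begin{lem}\label{lem:cover}
A half cover exists if and only if there are points $x_0\le\dots\le x_{s+2}$ in $B$ with $|x_j-c_j|\ge b$ for all $j$. All these points are then equal to one point $x$, and $|x|=b$.
\end{lem}

\begin{proof}
The conditions for $j=0$ and $j=s+2$ say that $|x_0|\ge b\ge|x_{s+2}|$. So all points equal one $x$ with $|x|=b$. The condition for $j=s+1$ says that all coordinates of $x$ are $0$ or $2s$. Thus the set $Z$ of zero coordinates has $k/2$ elements. For any such $x$ and $1\le j\le s$, we have $|x-c_j|=b+\#(E_j\cap Z)-\#(E_j\setminus Z)$. This is at least $b$ if and only if $Z$ meets $E_j$.
\end{proof}

Put $\kappa:=3b$ and $N_l:=t^2+(l+1)^2$ for $0\le l\le k$. With a parameter $\lambda$, define
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
G=\begin{pmatrix}N_0^\kappa&\lambda\\0&N_0^\kappa\end{pmatrix},\qquad
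R_j=\prod_{l=1}^k\bigl(t-(l+1)J\bigr)^{c_{j,l}-c_{j-1,l}},
\]
and $C:=GR_1GR_2\cdots GR_{s+2}G$. For $0\le j\le s+2$ write $C=P_jGQ_j$, where $P_0=1$ and $P_j=GR_1\cdots GR_j$. Let $e_1,e_2$ be the standard basis of $\R^2$.

\begin{lem}\label{lem:lambda}
One can find in polynomial time a positive integer $\lambda$ such that $C$ is reduced and none of the vectors $P_je_1$, $\rev Q_je_1$ has a complex zero.
\end{lem}

\begin{proof}
Zeros can only occur at the roots of the $N_l$, and it suffices to check one root of each. Write $R_j=\phi_j+\psi_jJ$ with real polynomials $\phi_j,\psi_j$. All roots of the non-constant polynomial $\phi_j+\ci\psi_j$ lie in the upper half-plane. So at $t=\ci$ we have $|\phi_j+\ci\psi_j|<|\phi_j-\ci\psi_j|$, and $\psi_j(\ci)\ne0$. Since $G(\ci)=\lambda e_1e_2^T$, we get
\[
C(\ci)=\lambda^{s+3}\,\psi_1(\ci)\cdots\psi_{s+2}(\ci)\,e_1e_2^T\ne0\qquad\text{for }\lambda\ne0 .
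\]
Hence $P_je_1$ and $e_2^TQ_j$ are non-zero at $\ci$, and so is $\rev Q_je_1$.

Now let $l\ge1$. For $\lambda=0$, each of $C$, $P_j$, $\rev Q_j$ is a power of $N_0$ times a matrix $\phi+\psi J$ such that all roots of $\phi+\ci\psi$ lie in one open half-plane, upper or lower. Then $\phi$ and $\psi$ are coprime, so the first column does not vanish at a root of $N_l$. All entries have degree at most $s+3$ in $\lambda$. Thus at most $k(2s+7)(s+3)$ non-zero values of $\lambda$ fail, and we find a good one by trial.
\end{proof}

Fix this $\lambda$. The states of $C$ are the pairs $X=(y,x)$ with $0\le y\le2\kappa(s+3)$ and $x\in B$. Put $D:=2b$.

\begin{lem}\label{lem:bottleneck}
A half cover exists if and only if $\eta\le D$ along some monotone path.
\end{lem}

\begin{proof}
Let $Y_j:=((2j+1)\kappa,c_j)$. The vector $u_j:=P_je_1$ has degree $|Y_j|-\kappa$, and $\rev Cu_j=N^{Y_j}\rev Q_je_1$. By Lemma~\ref{lem:lambda}, $\Lambda_X\cap Ku_j$ is generated by $N^{\max(X-Y_j,0)}u_j$, where the maximum is taken coordinatewise. So \eqref{eq:horo2} becomes
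\begin{equation}\label{eq:ball}
\kappa-|X-Y_j|\le\eta(X)\le\bigl|\kappa-|X-Y_j|\bigr| .
\end{equation}

A monotone path passes through states $((2j+1)\kappa,x_j)$ with $x_0\le\dots\le x_{s+2}$. If $\eta\le D$ on the path, \eqref{eq:ball} gives $|x_j-c_j|\ge\kappa-D=b$. By Lemma~\ref{lem:cover}, a half cover exists.

Conversely, take $x$ from Lemma~\ref{lem:cover}. Go from $(0,0)$ to $(0,x)$, then raise $y$ to its maximum, and then go to the final state. The first and the last leg have length $b$, and $\eta$ vanishes at both ends of the path. So $\eta\le b$ on these legs. For a state $X$ on the middle leg, choose $j$ with $|y-(2j+1)\kappa|\le\kappa$. Then $b\le|X-Y_j|\le\kappa+2b$, and \eqref{eq:ball} gives $\eta(X)\le2b=D$.
\end{proof}

\subsection{Removing the Threshold}

It remains to lower the threshold from $D$ to $0$. This requires an effective version of Lemma~\ref{lem:generic} that works for exponentially many states at once. For positive integers $a,a'$ put $H:=t-a-a'J$.

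\begin{lem}\label{lem:effective}
One can compute $a$ and $a'$ in polynomial time such that, for every state $X$ with $\eta(X)\le D$, the module $\Lambda_X\cap H^D\R[t]^2$ contains no non-zero vector of degree less than $|X|+D$.
\end{lem}

\begin{proof}
Let $W$ be the space of vectors of degree less than $|X|+D$ in $\Lambda_X\otimes\C$. Its dimension is $(D+\eta(X))+(D-\eta(X))=2D$. For $v=(v_1,v_2)$ put $\ell_\pm(v)=v_1\pm\ci v_2$. Consider the map $W\to\C^{2D}$ that lists the first $D$ Taylor coefficients of $\ell_+(v)$ at $z$ and of $\ell_-(v)$ at $z'$. Let $\Delta_X(z,z')$ be its determinant in a fixed basis. A real vector $v$ lies in $H^D\R[t]^2$ if and only if $(t-a-\ci a')^D$ divides $\ell_+(v)$. So it suffices to achieve $\Delta_X(a+\ci a',a-\ci a')\ne0$.

We first show that $\Delta_X$ is not the zero polynomial. The kernel of $\ell_\pm$ on $W$ consists of multiples of $(1,\pm\ci)$. If its dimension exceeded $D$, it would contain some $v\neq0$ of degree less than $|X|$. Then $\det(v,\bar v)$ would be a non-zero multiple of $N^X$ of degree less than $2|X|$, which is impossible. So both kernels have dimension at most $D$.

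On a $\rho$-dimensional space of polynomials, the first $D$ Taylor coefficients have rank $\min\{\rho,D\}$ at every point where the Wronskian does not vanish. Hence there is a $z$ at which the first half of our map is surjective on $W$ and injective on $\ker\ell_-$. The kernel $W'$ of this half has dimension $D$, and $\ell_-$ is injective on it. So there is a $z'$ at which the second half is injective on $W'$, and $\Delta_X(z,z')\ne0$.

The space $W$ is defined by a linear system with integer coefficients whose size is polynomial in $k+s$, uniformly in $X$. By Cramer's rule it has an integer basis of polynomial size. Thus we can compute a number $\mu$, polynomial in $k+s$, with the following property for suitable bases: each $\Delta_X(a+\ci a',a-\ci a')$ is a non-zero polynomial in $a,a'$ of degree less than $\mu$, with Gaussian integer coefficients of modulus less than $2^\mu$. The substitution $a'=a^\mu$ keeps the monomials distinct. The value $a=2^{\mu+1}$ exceeds Cauchy's bound for the roots of all resulting polynomials.
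\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
The determinants of $C$ and $H$ are coprime. So $C\,\R[t]^2\cap H^D\R[t]^2$ has codimension $2(\deg C+D)$. By Lemma~\ref{lem:effective}, applied to the final state, it equals $C'\,\R[t]^2$ for a monic matrix polynomial $C'$. The coefficients of $C'$ solve a rational linear system of polynomial size, so they can be computed in polynomial time. The module $\R[t]^2/C'\,\R[t]^2$ is a direct sum of two cyclic modules with coprime orders. Hence $C'$ is reduced, and $\det C'=\det C\,(\det H)^D$ has no real roots.

The states of $C'$ are the pairs $(X,i)$ with $0\le i\le D$, and their modules are $\Lambda_X\cap H^i\R[t]^2$. The function $\eta'$ of $C'$ satisfies $\eta'(X,0)=\eta(X)$ and $\eta'(0,i)=0$. By Lemma~\ref{lem:effective}, $\eta'(X,D)=0$ whenever $\eta(X)\le D$.

If a half cover exists, first raise $i$ to $D$ and then follow the path of Lemma~\ref{lem:bottleneck}. Along this path $\eta'$ vanishes, so $C'$ splits. Conversely, if $C'$ splits, then $\eta'$ vanishes along a monotone path, and on this path $\eta(X)\le\eta'(X,i)+i\le D$. Forgetting $i$, we get a half cover from Lemma~\ref{lem:bottleneck}.
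\end{proof}

\section{Conclusion}

The number $\beta(C)$ decides whether a reduced monic spinor polynomial splits and measures exactly how many additional linear factors its motion needs. It is bounded independently of the degree, yet deciding whether it vanishes is NP-hard. Thus factorization behaves in three different ways. In definite signature it is always possible. For bounded Euclidean motions it is governed by the divisibility condition of \cite{source}. In every indefinite signature it is computationally hard. In applications the hardness can be avoided at a small price: for a square-free norm, the proofs of Propositions~\ref{prop:squarefree} and~\ref{prop:sufficient} construct a factorization with at most two additional factors, without any backtracking.

Some questions remain open. If $S$ and $\nu(C)$ have a common root, Theorem~\ref{th:main} gives only a necessary condition for $SC$ to split. We do not know the optimal dependence on $r$ in Theorem~\ref{th:bounds}. Finally, our reduction uses roots of high multiplicity, and it would be interesting to know whether the alternative $\beta=0$ or $\beta>0$ can be decided in polynomial time for square-free norms.

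\end{document}
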